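\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\p{\partial}\def\ep{\varepsilon}
\def\mg{\mathfrak g}\def\mh{\mathfrak h}\def\mn{\mathfrak n}\def\ms{\mathfrak s}
\def\mk{\mathfrak k}\def\ml{\mathfrak l}\def\fu{\mathfrak u}
\def\gl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}
\def\ba{\mathbf a}\def\be{\mathbf e}\def\bm{\mathbf m}\def\bu{\mathbf u}
\def\one{\mathbf 1}\def\zero{\mathbf 0}
\def\cA{\mathcal A}\def\cC{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\wh}{wh}

\begin{document}

\title[Rigidity of a category equivalence]{Rigidity of the equivalence between Whittaker and cuspidal modules over polynomial vector fields}
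\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n=\mathrm{Der}(\C[t_1,\dots,t_n])$. Liu and Zhao proved that each summand $\Omega_\one^{[\gamma]}$ of the Whittaker category of $W_n$ is equivalent to a category $\cC_\alpha^{[\gamma]}$ of cuspidal modules. We classify all $\C$-linear equivalences between such categories, for every $n\geq1$ and every Whittaker character. The abstract category determines both $n$ and $[\gamma]$, and an equivalence, when it exists, is unique up to isomorphism.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 16D90

\section{Introduction}

This paper is motivated by the question of how much of a block of representations is remembered by its abstract category. For a finite dimensional simple Lie algebra, much is forgotten. Grantcharov and Serganova \cite{GS1} showed that, for $n\ge2$, every nonintegral block of cuspidal $\fsl_{n+1}$-modules is equivalent to the category of finite dimensional modules over a power series ring in one variable. These blocks are therefore all equivalent, and each has many autoequivalences. For the equivalences between blocks of category $\mathcal O$, see \cite{Cou}.

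The Lie algebra $W_n$ of polynomial vector fields contains $\fsl_{n+1}$. Its simple weight modules with finite multiplicities were classified in \cite{XL,GS2}. Its Whittaker categories $\Omega_\ba$, defined in the framework of \cite{BM}, were studied in \cite{ZL}; see \cite{FT,ZZL} for related algebras. Liu and Zhao \cite{LZ} split $\Omega_\one$ into summands $\Omega_\one^{[\gamma]}$, parametrized by $\C/\Z$, and constructed for each of them an equivalence with a cuspidal category $\cC_\alpha^{[\gamma]}$. Their theorem leaves open whether $\Omega_\one^{[\gamma]}$ can be equivalent to $\cC_\alpha^{[\gamma']}$ for another class $[\gamma']$, whether all of $\Omega_\one$ is equivalent to a single $\cC_\alpha$, and whether their functor is the only equivalence. We settle these questions for all $n\geq1$, including the integral class and the singular character $\ba=\zero$. The first two have a negative answer and the third has a positive one.

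In Section 2, we fix notation and state the results that we use. In Section 3, we describe the basic algebra of a block by singular vectors, in the manner of Mickelsson's step algebras \cite{Mi}. When the weight tends to infinity, this algebra tends to the enveloping algebra of a subalgebra of finite codimension in $W_n$, see Lemma \ref{limit}. In Section 4, we use this limit to find cross-ratios which every equivalence preserves, and to show that an equivalence is trivial near infinity. An extension argument carries the conclusion to all weights. The classification of equivalences is Theorem \ref{main}.

All vector spaces, categories and functors are $\C$-linear. We write $U(L)$ and $S(L)$ for the enveloping and the symmetric algebra of a Lie algebra $L$.

\section{Preliminaries and known results}

\subsection{Witt algebras $W_n$}
Let $A_n=\C[t_1,\dots,t_n]$, $W_n=\bigoplus_iA_n\p_i$, $h_i=t_i\p_i$ and $E_n=\sum_ih_i$. Let $\be_1,\dots,\be_n$ be the standard basis of $\C^n$, and put $\one=\sum_i\be_i$ and $|\lambda|=\sum_i\lambda_i$. We identify $\C^n$ with the dual of $\mh_n=\bigoplus_i\C h_i$.

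The eigenspaces of $\mathrm{ad}\,E_n$ give a grading $W_n=\bigoplus_{k\geq-1}\mg_k$. Put $L_k=\bigoplus_{j\geq k}\mg_j$ and $\Delta_n=\mg_{-1}$. We identify $\mg_0$ with $\gl_n=\mn_-\oplus\mh_n\oplus\mn_+$ by $E_{ij}=t_i\p_j$, and set
$$\fu^+=\Delta_n\oplus\mn_+,\qquad \fu^-=\mn_-\oplus L_1.$$
A vector killed by $\fu^+$ is called \emph{singular}.

Let $\ms\subset\mg_1$ be the space of divergence free fields, so that $\mg_1\cong\ms\oplus\C^n$. For $n=1$ we have $\ms=0$. For $n\geq2$ the weights of $\ms$ are $\be_a+\be_b-\be_k$ ($k\neq a,b$), with multiplicity $1$, and $\be_i$, with multiplicity $n-1$.

\subsection{Shen--Larsson modules}
Let $\Lambda_+=\{\lambda\in\C^n\mid\lambda_i-\lambda_{i+1}\in\Z_{\geq0}\}$, and let $V(\lambda)$ be the simple $\gl_n$-module of highest weight $\lambda\in\Lambda_+$. For $\gamma\in\Lambda_+$ put $[\gamma]=\Lambda_+\cap(\gamma+\Z^n)$. We call the weights $\delta_k=\be_1+\dots+\be_k$, $0\leq k\leq n$, \emph{exceptional}, and we call $\lambda\in\Lambda_+$ \emph{high} if $\mathrm{Re}\,|\lambda|>n$.

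Let $P$ be a module over the Weyl algebra and $F$ a finite dimensional $L_0$-module. Then $F$ is killed by some $L_k$, and $T(P,F)=P\otimes F$ is a $W_n$-module on which $f\p_j$ acts by
\begin{equation}\label{action}
f\p_j\otimes1+\sum_{\bm\neq0}\frac{\p^\bm(f)}{\bm!}\otimes t^\bm\p_j .
\end{equation}
For $1\leq k\leq n$, let $L(P,V(\delta_k))$ be the image of the de Rham differential in $T(P,V(\delta_k))$. For non-exceptional $\lambda$, put $L(P,V(\lambda))=T(P,V(\lambda))$. We will use the modules $A_n$, $A_n^\one=e^{t_1+\dots+t_n}A_n$ and $P(\mu)=t^\mu\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ in the role of $P$.

\subsection{Whittaker modules and cuspidal modules}
For $\ba\in\C^n$, the category $\Omega_\ba$ consists of the $W_n$-modules $M$ on which every $\p_i-a_i$ is locally nilpotent and for which the common kernel $\wh_\ba(M)$ of these operators is finite dimensional. The category $\cC_\alpha$ consists of the weight modules with weights in $\alpha+\Z^n$ and finite multiplicities on which all $\p_i$, $t_i\p_j$ ($i\neq j$) and $t_iE_n$ act injectively.

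Let $\Omega_\one^{[\gamma]}$ and $\cC_\alpha^{[\gamma]}$ be the Serre subcategories of $\Omega_\one$ and $\cC_\alpha$ whose simple objects have the form $L(A_n^\one,V(\lambda))$ and $L(P(\alpha-\lambda),V(\lambda))$, respectively, with $0\neq\lambda\in[\gamma]$. For $\ba\neq\zero$, a linear change of variables identifies $\Omega_\ba$ with $\Omega_\one$, and this defines $\Omega_\ba^{[\gamma]}$.

\begin{theorem}[\cite{LZ}]\label{LZ}
\begin{enumerate}[\rm(a)]
\item The localization of $U(W_n)$ at $\p_1,\dots,\p_n$ is $B_n\otimes H_n$, where $B_n$ is generated by the $h_i,\p_i^{\pm1}$ and $H_n$ is its centralizer. The functor $\wh_\one$ is an equivalence from $\Omega_\one$ to the category of finite dimensional $H_n$-modules, and $\Omega_\one=\bigoplus_{[\gamma]}\Omega_\one^{[\gamma]}$.
\item The category $\cC_\alpha^{[\gamma]}$ is nonzero if and only if
\begin{equation}\label{adm}
\alpha_i-\gamma_i\notin\Z\quad\text{and}\quad|\alpha|+\gamma_i\notin\Z\qquad(1\leq i\leq n).
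\end{equation}
In that case $G_\alpha(N)=\C[\p_1^{\pm1},\dots,\p_n^{\pm1}]\otimes\wh_\one(N)$, with $1\otimes\wh_\one(N)$ of weight $\alpha$, defines an equivalence $\Omega_\one^{[\gamma]}\to\cC_\alpha^{[\gamma]}$.
\end{enumerate}
\end{theorem}

The equivalence in (b) is stated in \cite{LZ} for some $\alpha$, but the proof there applies to every $\alpha$ satisfying \eqref{adm}.

\begin{lemma}\label{known}
\begin{enumerate}[\rm(a)]
\item For $N\in\Omega_\one$ there is an $m$ such that $\sum_{i=0}^m(-1)^i\binom mi(t_j^{m-i}X)(t_j^iY)$ kills $N$, for all $X,Y\in W_n$ and all $j$.
\item A module in $\Omega_\one$ with a compatible action of $A_n$ is isomorphic to some $T(A_n^\one,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is \cite[Theorem 3.4]{ZL}. The analogue of (a) for weight modules with bounded multiplicities is proved in \cite[Section 4]{XL}, following \cite{BF}. Both $N$ and $G_\alpha(N)$ are tensor products of $\wh_\one(N)$ with a nonzero module over the simple algebra $B_n$. So they have the same annihilator, and (a) follows.
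\end{proof}

\subsection{Simple modules in $\Omega_\zero$}
A module $M\in\Omega_\zero$ is locally finite over $\gl_n$, and is graded by the generalized eigenspaces $M_s$ of $E_n$. The graded dual $M\mapsto M^\vee$ is an anti-equivalence from $\Omega_\zero$ onto the category $\mathcal R$ of $W_n$-modules which are finitely generated over $S(\Delta_n)$ and locally finite over $E_n$.

By Rudakov's theorem \cite{R}, the simple objects of $\Omega_\zero$ are $L(0)=\C$ and $L(\lambda)=L(A_n,V(\lambda))$ for $0\neq\lambda\in\Lambda_+$. We have $\wh_\zero L(\lambda)=V(\lambda)$. Every $M\in\Omega_\zero$ has finite length, bounded by $\mathrm{rank}\,M^\vee+\dim M_0$. Let $\Omega_\zero^{[\gamma]}$ be the direct summand of $\Omega_\zero$ with generalized weights in $\gamma+\Z^n$. In rank one we need the following consequence of the classification of extensions.

\begin{theorem}[\cite{FF,CKW}]\label{FF}
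Let $n=1$. If $\mathrm{Re}\,\lambda$ is large enough, then $\Ext^1_{\Omega_\zero}(L(\lambda),L(\lambda+d))=0$ for all integers $d\geq5$.
\end{theorem}

\section{The basic algebra of a block}

\subsection{Passing from $\Omega_\zero$ to $\Omega_\one$}
For $M\in\Omega_\zero$, let $\Wh(M)$ be the largest submodule of $(M^\vee)^*$ on which every $\p_i-1$ is locally nilpotent. Its full dual is the completion of $M^\vee$ at the ideal $(\p_1+1,\dots,\p_n+1)$, so $\Wh:\Omega_\zero\to\Omega_\one$ is exact. We have $\Wh T(A_n,F)=T(A_n^\one,F)$. Hence $\Wh L(0)=0$, and $\Wh L(\lambda)=L(A_n^\one,V(\lambda))$ for $\lambda\neq0$. The next lemma is an application of the covers of \cite{BF,ZL}.

\begin{lemma}\label{quot}
The functor $\Wh$ identifies $\Omega_\one$ with the quotient of $\Omega_\zero$ by the Serre subcategory generated by $L(0)$.
\end{lemma}

\begin{proof}
For $N\in\Omega_\one$, let $\Gamma(N)\subset N^*$ be the submodule of functionals killed by some $L_k$. Then $\Hom(N,\Wh M)=\Hom(M^\vee,\Gamma(N))$. It suffices to show that $\Gamma(N)$ lies in $\mathcal R$ and has completion $N^*$. Indeed, the exact functor $\Wh$ then has a fully faithful left adjoint, and so is a quotient functor \cite{G}.

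First let $N=T(A_n^\one,F)$. We identify $N^*$ with $\C[[\xi-\one]]\otimes F^*$, where $q(\xi)$ is the functional $f\mapsto(q(\p)f)(0)$. The polynomials $q$ are the functionals which vanish on a power of the ideal $(t_1,\dots,t_n)$, and they lie in $\Gamma(N)$. For $0\le i\le l$, consider multiplication by $t_j^{l-i}$ followed by the action of $t_j^i\p_1$. By \eqref{action}, this operator is a polynomial in $i$ whose degree is bounded independently of $l$. For large $l$, its value $\p_1\circ t_j^l$ at $i=0$ is therefore a combination of its values at $i>k$. So if $L_k$ kills $q$, then $\xi_1q$ is a polynomial of bounded degree. Thus $N/L_kN$ is finite dimensional, and
$$\C[\xi]\otimes F^*\subset\Gamma(N)\subset\xi_1^{-1}\C[\xi]\otimes F^*.$$
This proves the assertion for such $N$.

Now let $N$ be arbitrary. It has finite length, and its composition factors are quotients of modules of the above kind. Hence every $N/L_kN$ is finite dimensional. Let $N_0$ be the quotient of $W_n\otimes N$ by the submodule of all $\sum X_i\otimes v_i$ with $\sum(fX_i)v_i=0$ for every $f\in A_n$. It maps onto $N$ and has a compatible action of $A_n$. As the $\p_i-1$ are locally nilpotent, $N_0=A_n\otimes\wh_\one(N_0)$. By Lemma \ref{known}(a), the space $N_0/\sum_jt_jN_0$ is a quotient of $\Delta_n\otimes N/L_kN$ for large $k$. So $N_0\in\Omega_\one$, and Lemma \ref{known}(b) applies. Repeating this, we get a presentation $N_1\to N_0\to N\to0$ by modules of the first kind. Since $\Gamma$ is left exact and completion is exact on $\mathcal R$, the assertion holds for $N$.
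\end{proof}

\subsection{Projective covers}
Put $R=\C[[\ep]]$, and let $n\ep$ act on each $M\in\Omega_\zero$ as the nilpotent part of $E_n$. This action commutes with $W_n$. Let $V(\lambda+\ep\one)$ be $R\otimes V(\lambda)$ twisted by the character $\ep\,\mathrm{tr}$, and define
$$P_j(\lambda)=U(W_n)\otimes_{U(\mg_{-1}\oplus\mg_0)}\big(S(\Delta_n)/(\Delta_n)^j\otimes V(\lambda+\ep\one)\big).$$
This is a free $R\otimes U(L_1)$-module of finite rank. In each degree it is the inverse limit of its quotients in $\Omega_\zero$: one divides by $\ep^r$, and then by the largest submodule concentrated in degrees beyond a given bound. The same holds for its subquotients, and we regard all of these as pro-objects of $\Omega_\zero$. Let $\mathcal P(\lambda)$ be the projective cover of $L(\lambda)$ among pro-objects.

\begin{lemma}\label{proj}
If $\lambda$ is not exceptional, then $\mathcal P(\lambda)=P_1(\lambda)$. If $\lambda$ is exceptional, then $\mathcal P(\lambda)$ is a direct summand of $P_{n+1}(\lambda)$.
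\end{lemma}

\begin{proof}
The space $\Hom(P_j(\lambda),M)$ consists of the vectors of generalized weight $\lambda$ killed by $\mn_+$ and $\Delta_n^j$. It is exact in $M$ provided that $V(\lambda)$ does not occur in
$$\Ext^1_{S(\Delta_n)}(S(\Delta_n)/(\Delta_n)^j,L(\mu))$$
for any $\mu$. This group is zero for non-exceptional $\mu$, since $A_n$ is injective over $S(\Delta_n)$. For exceptional $\mu$ it lives in degrees at least $j$, which settles the case $j=n+1$. For $j=1$, the de Rham resolution shows that it has only exceptional constituents. Finally, $\Hom(P_1(\lambda),L(\mu))$ has dimension $\delta_{\lambda\mu}$.
\end{proof}

Put $\cA(\lambda,\mu)=\Hom(\mathcal P(\mu),\mathcal P(\lambda))$. This is a free $R$-module of finite rank. For non-exceptional $\mu$, it is the space of singular vectors of weight $\mu+\ep\one$ in $\mathcal P(\lambda)$. The composite of $z\in\cA(\lambda,\mu)$ and $z'\in\cA(\mu,\nu)$ is written $z'z$.

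If $\lambda$ is not exceptional, then $\cA(\lambda,\lambda)=R$, and $\cA(\lambda,\mu)\neq0$ with $\mu\neq\lambda$ forces $|\mu|-|\lambda|\in\Z_{>0}$. If $\lambda$ is high, all composition factors of $\mathcal P(\lambda)$ are of the form $A_n\otimes V(\mu)$. Comparing characters then gives
\begin{equation}\label{rank}
\mathrm{rank}_R\,\cA(\lambda,\mu)=[S(\ms\oplus L_2)\otimes V(\lambda):V(\mu)].
\end{equation}

The spaces $\cA(\lambda,\mu)$ form a linear category with object set $[\gamma]$, the \emph{basic algebra} of $\Omega_\zero^{[\gamma]}$. By Lemma \ref{quot}, the basic algebra of $\Omega_\one^{[\gamma]}$ is its full subcategory on $[\gamma]\setminus\{0\}$. We use Gabriel's description of length categories \cite{G} in the following form. An equivalence between two of these categories induces an isomorphism $\sigma$ of their basic algebras. An autoequivalence is isomorphic to the identity if $\sigma$ is inner, that is, given by conjugation with units of the rings $\cA(\lambda,\lambda)$.

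\subsection{Singular vectors at infinity}
For $n\geq2$, define
$$g=\prod_{i=1}^{n-1}\det\,(t_at_b\p_n)_{1\leq a,b\leq i}\in U(L_1).$$
Its weight is $\pi=(2n-2,\dots,4,2,-\binom n2)$. The fields $t_at_b\p_n$ with $a,b<n$ commute with each other and act locally nilpotently on $W_n$. So $\mathrm{ad}\,g$ is locally nilpotent on $U(W_n)$. Moreover $[\mn_+,g]=0$ and $[\Delta_n,g]\subset U(L_1)\mn_+$, so $g$ sends singular vectors to singular vectors. For $n=1$ we simply put $\pi=2$.

We say that a statement about $\lambda\in\gamma+\Z^n$ holds \emph{eventually} if, for each $\lambda$, it holds at $\lambda+k\pi$ for all large $k$. For example, $\lambda$ is eventually high, and eventually farther than any given distance from the walls of the dominant chamber. A statement which holds eventually holds on a Zariski dense set.

Let $U(\fu^-)v_\lambda$ be the Verma module generated by a singular vector of weight $\lambda\in\C^n$. For $\omega\in\Z^n$ put
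$$Z_\omega(\lambda)=\{z\in U(\fu^-)_\omega\mid zv_\lambda\text{ is singular}\}.$$
For $0\neq x\in\C^n$, define
$$\mk_x=\Big\{\sum_if_i\p_i\in\mg_1\ \Big|\ \sum_ix_i\p_i(f_i)=0\Big\},\qquad \ml_x=\mk_x\oplus L_2.$$
The Lie algebra $\ml_x$ has the same character as $\ms\oplus L_2$. We embed $\C^n$ in $\mathbb P^n$, and write $x_\infty$ for the point at infinity in the direction $x$.

\begin{lemma}\label{limit}
Suppose that $x\ne0$ has distinct coordinates. Near $x_\infty$, the spaces $Z_\omega(\lambda)$ form an algebraic vector bundle $Z_\omega$ whose fibre at $x_\infty$ is $U(\ml_x)_\omega$. For each $\omega$, we eventually have $\cA(\lambda,\lambda+\omega)=Z_\omega(\lambda+\ep\one)$, and composition is the product in $R\otimes U(\fu^-)$.
\end{lemma}

\begin{proof}
For $X\in\fu^+$ we have $Xz=\sum z_{(1)}(X\cdot z_{(2)})$, where $\sum z_{(1)}\otimes z_{(2)}$ is the coproduct and the dot is the right adjoint action. Hence the equations $Xzv_\lambda=0$ are affine in $\lambda$. At $x_\infty$ they become
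$$\sum z_{(1)}f_X(z_{(2)})=0,\qquad f_X(z)=x\big(\mh_n\text{-component of }X\cdot z\big).$$
Their solutions form the annihilator of the ideal generated by the $f_X$ in the graded dual of $U(\fu^-)$, which is a polynomial ring. The $f_X$ vanish on $U(\ml_x)$. As $X$ runs over a basis of $\fu^+$, their linear parts form a basis of $(\fu^-/\ml_x)^*$. So they generate the ideal $U(\ml_x)^\perp$, and the solution space at $x_\infty$ is $U(\ml_x)_\omega$.

Now let $\lambda$ be high and far from the walls. The Verma module over $R$ then agrees with $\mathcal P(\lambda)$ in the finitely many weights that occur in the equations. By \eqref{rank}, $\dim Z_\omega(\lambda)=\dim U(\ml_x)_\omega$. Such $\lambda$ are Zariski dense, so the system of equations has constant rank near $x_\infty$. Taking $x=\pi$ gives the last assertion.
\end{proof}

\subsection{An extension lemma}

\begin{lemma}\label{extend}
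Let $I\subset[\gamma]$ be a set of high weights such that eventually $\mu\in I$, and let $\lambda,\lambda'\in[\gamma]$. Suppose that linear maps $\cA(\lambda,\mu)\to\cA(\lambda',\mu)$ are given for all $\mu\in I$, and that they commute with left multiplication by $\cA(\mu,\mu')$ for $\mu,\mu'\in I$. Then they are induced by a unique homomorphism $\mathcal P(\lambda)\to\mathcal P(\lambda')$.
\end{lemma}

\begin{proof}
It suffices to prove this modulo $\ep^r$ for each $r$. Let $P$ and $P'$ be the reductions of $\mathcal P(\lambda)$ and $\mathcal P(\lambda')$. They are direct summands of free $U(L_1)$-modules. Call a subquotient $M$ of $P$ or $P'$ \emph{small} if it has no composition factor $L(\mu)$ with $\mu\in I$.

\medskip\noindent{\bf Claim.} If $M$ is small and $v\in M$ is homogeneous, then the PBW symbols in $S(L_1)$ of the elements of $\mathrm{Ann}_{U(L_1)}(v)$ have greatest common divisor $1$.
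\medskip

If $n=1$, then $M$ has finite length, so its graded pieces have bounded dimension. The pieces of $S(L_1)/(f)$ are unbounded for every homogeneous nonunit $f$, and the claim follows. Let $n\geq2$. The vectors killed by a power of $g$ form a submodule $M'$ of $M$. If $M/M'$ were nonzero, it would contain a nonzero singular weight vector $w$. For large $k$, the vector $g^kw$ would be nonzero and singular, with weight in $I$. Hence $M=M'$. Since $SL_n$ acts on $M$, the vector $v$ is also killed by a power of the element obtained from $g$ by exchanging the indices $1$ and $n$. The two symbols involve disjoint sets of variables. This proves the claim.

In particular, small modules are torsion over $U(L_1)$, so $P'$ has no nonzero small submodule. Let $K\subset P$ be generated by the singular vectors with generalized weights in $I$. Then $P/K$ is small, which gives uniqueness.

The given maps define a homomorphism $\theta:K\to P'$. To see this, take finitely many of these singular vectors. They and their prescribed images give maps from a sum of modules $\mathcal P(\mu)$, $\mu\in I$, to $P$ and to $P'$. By the hypothesis and by projectivity, the kernel of the first map has small image under the second. So that image is zero.

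The graded domain $U(L_1)$ has subexponential growth, so it is an Ore domain. Let $Q$ be its skew field of fractions. As $P/K$ is torsion, $\theta$ extends to a $U(L_1)$-linear map $P\to Q\otimes_{U(L_1)}P'$. Let $v\in P$ be homogeneous, let $J$ be its annihilator modulo $K$, and let $q\in Q$ be a coordinate of $\theta(v)$. Then $Jq\subset U(L_1)$. By the claim, the symbol of $q$ is a polynomial. Subtracting a lift of this symbol and repeating, we get $q\in U(L_1)$. Hence $\theta(P)\subset P'$.

For $X\in\mg_0$, the map $X\theta-\theta X$ is $L_1$-linear and vanishes on $K$, so it is zero. The same argument then applies to $X\in\Delta_n$. Thus $\theta$ is a $W_n$-homomorphism.
\end{proof}

\section{Equivalences between different blocks}

In this section, $\sigma$ is an isomorphism from the basic algebra of $\Omega_\ba^{[\gamma]}$ for $W_n$ to that of $\Omega_{\ba'}^{[\gamma']}$ for $W_{n'}$. We will show that the two algebras coincide and that $\sigma$ is inner.

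\subsection{The action on simple modules}

\begin{lemma}\label{vertices}
We have $n=n'$. There are $\bu\in\C^n$ and $\ep'\in\ep R$ such that eventually $\sigma(\lambda)=\lambda+\bu$, and $\sigma$ sends $\ep\in\cA(\lambda,\lambda)$ to $\ep'$.
\end{lemma}

\begin{proof}
Eventually $\cA(\lambda,\lambda+\pi)\neq0$. The weights $\sigma(\lambda+k\pi)$ are distinct, so for large $k$ they are not exceptional and their degrees increase. Thus $\sigma(\lambda)$ is eventually high.

A \emph{chain} is a sequence of distinct weights such that $\cA(\lambda,\mu)\neq0$ for consecutive terms $\lambda,\mu$. An \emph{edge} is a chain $(\lambda,\mu)$ such that there is no longer chain from $\lambda$ to $\mu$. Its multiplicity is the rank of $\cA(\lambda,\mu)$. Edges and their multiplicities are preserved by $\sigma$ wherever $\lambda$ and $\sigma(\lambda)$ are high.

We determine the edges starting at a high weight $\lambda$. For $n=1$ they end at $\lambda+2$ and $\lambda+3$, by \eqref{rank}. For $n\geq2$, write $\mg_d=\ms_d\oplus V(d\be_1)$, where the simple module $\ms_d$ is the divergence free part. For $d\geq2$ both summands are quotients of $\ms\otimes\ms_{d-1}$, through the bracket and through the trace of the product of the Jacobian matrices. So every constituent of $\mg_d$ occurs in $\ms^{\otimes d}$. By \eqref{rank}, the edges are therefore given by the constituents $V(\mu)$ of $\ms\otimes V(\lambda)$.

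Let $\Sigma$ be $\{2,3\}$ if $n=1$, and the multiset of weights of $\ms$ if $n\geq2$. It generates $\Z^n$. At most $\#\Sigma$ edges start at a high weight $\lambda$. Equality holds eventually, and it means that the edges end at the $\lambda+\beta$, $\beta\in\Sigma$. As $\#\Sigma$ increases strictly with $n$, we get $n\leq n'$, and $n=n'$ by symmetry. Also, equality eventually holds at $\sigma(\lambda)$.

Let $\Sigma_0$ consist of the elements of $\Sigma$ which are not midpoints of two distinct elements. It is $\{2,3\}$ or $\{2\be_a-\be_k\mid a\neq k\}$. Where all edges are present, a two-edge path is the only two-edge path between its ends exactly when both steps equal the same $\beta\in\Sigma_0$. So eventually
$$\sigma(\lambda+j\beta)=\sigma(\lambda)+j\tau_\lambda(\beta)\qquad(\beta\in\Sigma_0,\ 0\leq j\leq4)$$
for a permutation $\tau_\lambda$ of $\Sigma_0$. If $(\lambda,\mu)$ is an edge, so is $(\lambda+4\beta,\mu+4\beta)$. Hence $4(\tau_\mu(\beta)-\tau_\lambda(\beta))$ is a difference of two elements of $\Sigma$, which forces it to be zero. Thus $\tau_\lambda$ is eventually a constant $\tau$. Following closed walks, we see that $\tau$ extends to a linear map.

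For $n=1$ this gives $\tau=1$. For $n\geq2$, the map $\tau$ permutes the coordinates. This is clear for $n=2$. For $n\geq3$, note that $\tau$ fixes $\one$ and $\sum_{\beta\in\Sigma_0}\beta\otimes\beta$, so it acts isometrically on the hyperplane $|x|=0$. The shortest nonzero differences of elements of $\Sigma_0$ are the roots of $\gl_n$. So on this hyperplane $\tau$ is a permutation up to sign, and the minus sign does not preserve $\Sigma_0$. Now $\tau(\pi)$ is dominant, because all $\sigma(\lambda+k\pi)$ are. Since $\pi$ is regular and dominant, $\tau=1$.

It follows that $\sigma(\lambda)-\lambda$ eventually equals a function $p$ on the finite set $(\gamma+\Z^n)/\Z\Sigma_0$. As $\sigma$ matches the edges at $\lambda$ with those at $\sigma(\lambda)$, the value $p(\lambda)$ is the mean of the $p(\lambda+\beta)$, $\beta\in\Sigma$. By the maximum principle, $p$ is constant. Finally, $\ep$ is central and the spaces $\cA(\lambda,\mu)$ are free over $R$. So $\sigma(\ep)$ is the same at both ends of an edge, and is eventually constant.
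\end{proof}

\subsection{The action on singular vectors near infinity}
We consider the bundles $Z_\omega$ near $\pi_\infty$. The product of sections $z'$ of $Z_{\omega'}$ and $z$ of $Z_\omega$ is the section $z'(\lambda+\omega)z(\lambda)$. The value at $\pi_\infty$ will be called the \emph{limit}.

A subbundle is \emph{natural} if eventually $\sigma$ carries its fibre at $\lambda+\ep\one$ onto its fibre at $\lambda+\bu+\ep\one$. A section or a functional with nonzero limit is natural if its span or its kernel is. Each $Z_\omega$ is natural, and so is the product of a natural subbundle with a natural section. If $Z_\omega$ is a direct sum of natural subbundles, then $\sigma$ commutes with the projections. Such a decomposition can be checked in the limit, that is, in $U(\ml_\pi)$.

\begin{proposition}\label{infinity}
We have $\bu=0$ and $\ep'=\ep$. After composing $\sigma$ with an inner automorphism, it is, for each $\omega$, eventually the identity on $\cA(\lambda,\lambda+\omega)$.
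\end{proposition}

\begin{proof}
In each of the cases $n\geq3$, $n=2$ and $n=1$, we carry out three steps.

(i) We find natural sections whose limits generate $U(\ml_\pi)$. We call them \emph{generators}.

(ii) We find cross-ratios $\kappa$ of natural sections or functionals, such that there is no direction in $\C^n$ along which all these rational functions are constant. Naturality gives $\kappa(\lambda+\ep'\one)=\kappa(\lambda+\bu+\ep\one)$ on a Zariski dense set. A rational function with period $\bu$ is constant along $\bu$, so setting $\ep=0$ gives $\bu=0$. Choosing $\kappa$ and $\lambda$ with nonzero derivative along $\one$, we get $\ep'=\ep$.

Once this is known, $\sigma$ eventually multiplies a natural section $z$ of weight $\omega$ by a unit $\chi_z(\lambda)\in R^\times$. Let $\mathcal G$ be the group of functions $\gamma+\Z^n\to R^\times$ modulo eventual equality. Put $Y_z=(\chi_z,\omega)\in\mathcal G\rtimes\Z^n$, with the group law for which $Y_{z'z}=Y_{z'}Y_z$. The following rule holds, since a coefficient with nonzero limit is eventually a unit.
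\begin{itemize}
\item[$(*)$] Expand a word $w$ in the generators in terms of words whose limits form a basis of $U(\ml_\pi)_\omega$. If the coefficient of $w'$ has nonzero limit, then $Y_w=Y_{w'}$.
\end{itemize}

(iii) We show that there is a homomorphism $\omega\mapsto(\chi_\omega,\omega)$ from $\Z^n$ to $\mathcal G\rtimes\Z^n$ which sends the weight of each generator $z$ to $Y_z$.

These steps suffice. By (i) and (iii), $\sigma$ eventually acts on $\cA(\lambda,\lambda+\omega)$ by $\chi_\omega(\lambda)$. An inner automorphism changes $\chi_\omega(\lambda)$ by $\psi(\lambda+\omega)/\psi(\lambda)$, for an arbitrary $R^\times$-valued function $\psi$. By recursion along the lines $\lambda+\Z\pi$, we can arrange that $\chi_\pi=1$. Then $\chi_\omega(\lambda+k\pi)$ has a stable value $\bar\chi_\omega(\lambda)$ for large $k$. These values satisfy $\bar\chi_{\omega+\omega'}(\lambda)=\bar\chi_{\omega'}(\lambda+\omega)\bar\chi_\omega(\lambda)$ everywhere. So the choice $\psi(\gamma+\omega)=\bar\chi_\omega(\gamma)^{-1}$ makes every $\chi_\omega$ trivial.

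\medskip\noindent{\bf Case 1: $n\geq3$.}

(i) The weight space of $\mk_x$ of weight $\be_i$ consists of the fields $t_ih$ with $h\in\mh_n$ and $(x+x_i\be_i)(h)=0$. Let $k\neq i$. The functionals $\beta_a=2\be_a-\be_k$, $a\neq k$, form a basis of its dual whenever
$$D=|x|+x_i+x_k\neq0,$$
since their common kernel in $\mh_n$ is spanned by $E_n+h_k$. This condition holds at $x=\pi$. For $\beta=\be_a+\be_b-\be_k$ with $k\notin\{a,b,i\}$, we have
\begin{equation}\label{br}
[t_ih,t_at_b\p_k]=\beta(h)\,t_it_at_b\p_k .
\end{equation}

We check that $\mk_\pi$ generates $\ml_\pi$. By \eqref{br}, it remains in $\mg_2$ to consider the weight spaces $t_at_b\mh_n$. For $l\neq a,b$, the brackets of $t_at_b\p_l$ with the fields $t_lh\in\mk_x$ fill the hyperplane of all $t_at_bh$ with $(x+x_l\be_a+x_l\be_b)(h)=0$. If $a\ne b$, the bracket $[t_a^2\p_b,t_b^2\p_a]=2t_at_b(h_a-h_b)$ lies outside it. If $a=b$, take instead $[t_at_k\p_l,t_at_l\p_k]=t_a^2(h_k-h_l)$ with $k\neq a,l$.

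Next let $d\geq2$ and $t^\bm\p_k\in\mg_{d+1}$. If $|\bm|-m_k\geq2$, this field lies in $[t_at_b\p_k,\mg_d]$ for some $a,b\neq k$. Otherwise $m_k\geq3$, and for $l\neq k$ we use
$$[t_k^2\p_l,t^{\bm-2\be_k+\be_l}\p_k]=(m_l+1)t^\bm\p_k-2t^{\bm-\be_k+\be_l}\p_l,$$
whose last term is of the first kind. Hence
\begin{equation}\label{gen}
[\mk_x,\mg_d]=\mg_{d+1}\qquad(d\geq2).
\end{equation}
This argument also works for $n=2$.

The bundles $Z_{\be_a+\be_b-\be_k}$ have rank one, so they have natural sections $z_{ab}^k$ with limits $t_at_b\p_k$. To treat $Z_{\be_i}$, let $\nu=\beta+\be_i$ be the weight in \eqref{br}. The space $(\mg_2)_\nu$ is spanned by a bracket $[t_pt_q\p_l,t_lt_r\p_k]$, where $(p,q,r)$ is a rearrangement of $(a,b,i)$ and $l\notin\{p,q,k\}$. For $n=3$ one can take $p=q$ here. By the PBW theorem, $Z_\nu$ is the direct sum of the following natural subbundles:
\begin{itemize}
\item one product $Z_\eta Z_{\eta'}$, in either order, for each unordered pair $\eta,\eta'\in\Sigma$ with sum $\nu$;
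\item the line spanned by the product of $z_{pq}^l$ and $z_{lr}^k$ in the other order.
\end{itemize}
Choose $Z_{\be_i}z_{ab}^k$ as a summand, and project $z_{ab}^kZ_{\be_i}$ to the last line. By \eqref{br}, we obtain a natural functional $f_\beta$ on $Z_{\be_i}$, which at each $x_\infty$ near $\pi_\infty$ is proportional to $t_ih\mapsto\beta(h)$. For fixed $k$, the basis dual to the $f_{\beta_a}$ consists of natural sections. This completes (i).

(ii) Let $i,a,k$ be distinct. Expand $f_{2\be_i-\be_a}$ and $f_{\be_i+\be_a-\be_k}$ in the basis $\{f_{\beta_b}\}_{b\neq k}$. For each of them, divide the coefficient of $f_{\beta_i}$ by that of $f_{\beta_a}$, and let $\kappa$ be the quotient of these two ratios. It is unchanged when the functionals are rescaled. We have $2\be_i-\be_a=\beta_i-\frac12\beta_a+\frac12\be_k$. On the kernel of $x+x_i\be_i$ we also have $D\be_k=-\sum_{b\neq k}(1+\delta_{bi})x_b\beta_b$. Therefore
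$$\kappa(x_\infty)=-\frac{2(|x|+x_k)}{|x|+x_i+x_a+x_k}.$$
If all these $\kappa$ are constant along $\mathbf v$, then so are their values at infinity. This gives $|\mathbf v|+v_k=0$ for all $k$, and hence $\mathbf v=0$.

(iii) The functional $f_{\be_a+\be_b-\be_k}$ is natural, and its coefficients on $f_{\beta_a}$ and $f_{\beta_b}$ have nonzero limits. So $\sigma$ is eventually scalar on $Z_{\be_i}$. Write $Y_i$ and $Y_{ab}^k$ for the elements attached to $Z_{\be_i}$ and $z_{ab}^k$. Apply $(*)$ to the decompositions of $Z_\nu$ above. All products of weight $\nu$ of two generators with noncommuting limits have the same $Y$. Thus $Y_i$ commutes with $Y_{ab}^k$ for $i\neq k$, and for distinct $a,l,k$ we get
$$Y_lY_{aa}^k=Y_aY_{la}^k,\qquad Y_{aa}^lY_{la}^k=Y_aY_{aa}^k.$$
The first identity shows that $Y_a^{-1}Y_l=Y_{la}^k(Y_{aa}^k)^{-1}$ commutes with $Y_a$, so the $Y_i$ commute. The two identities then give $Y_{ab}^k=Y_aY_bY_k^{-1}$, as required.

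\medskip\noindent{\bf Case 2: $n=2$.}

(i) Here $\pi=(2,-1)$. The four bundles of degree one have rank one. They have natural sections with limits
$$a=t_1^2\p_2,\quad b=t_1(h_1+4h_2),\quad c=t_2(h_1+h_2),\quad d=t_2^2\p_1,$$
and we denote these sections by the same letters. We compute
\begin{equation}\label{two}
\begin{aligned}
&[b,a]=-2t_1^3\p_2,&&[b,[b,a]]=2t_1^4\p_2,&&[a,[a,c]]=-2t_1^4\p_2,\\
&[c,d]=t_2^3\p_1,&&[c,[c,d]]=2t_2^4\p_1,&&[d,[d,b]]=-14t_2^4\p_1.
\end{aligned}
\end{equation}
Put $y=t_1^2(h_1+2h_2)$ and $y'=t_2^2(2h_1+h_2)$, so that $[a,y]=[d,y']=0$. The field $[a,d]$ is nonzero and divergence free, while $[b,c]$ has divergence $6t_1t_2$. Together with \eqref{two} and \eqref{gen}, this shows that $a,b,c,d,y,y'$ generate $\ml_\pi$.

The space $U_2=U(\ml_\pi)_{(2,0)}$ has basis $ac,ca,b^2,y$. By \eqref{two} and the PBW theorem, the six-dimensional space $U(\ml_\pi)_{(4,-1)}$ decomposes as
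$$aU_2\oplus\C ca^2\oplus\C b^2a=U_2a\oplus\C a^2c\oplus\C ab^2.$$
For $z\in Z_{(2,0)}$, the coefficients of $ca^2$ and $b^2a$ in $za$, and the coefficient of $a^2c$ in $az$, are therefore natural functionals. Their limits are independent, with common kernel $\C y$. So $y$ is the limit of a natural section. The same argument, with the two variables exchanged, applies to $y'$.

(ii) Put $s=2\lambda_1+\lambda_2$, $k=\lambda_1-\lambda_2$ and $r=s-k$. Applying $E_{12}$, $\p_1$ and $\p_2$, one checks that $Z_\pi(\lambda)=\C t_1^2\p_2$ and that $Z_{\be_1}(\lambda)$ is spanned by
$$z(\lambda)=(2-\lambda_2)t_1h_1+2(\lambda_1+1)t_1h_2-\tfrac sk\,aE_{21}.$$
The four natural lines spanned by $a^{3-j}z(\lambda+j\pi)a^j$, $0\leq j\leq3$, lie in the rank two bundle $Z_{(7,-3)}$.

Expand these vectors in the PBW monomials $a^3\cdot t_1h_1$, $a^3\cdot t_1h_2$, $a^4E_{21}$ and $a^2\cdot t_1^3\p_2$. The third coefficient is $-(s+3j)/(k+3j)$. Since $[E_{21},a]=2t_1h_2-t_1h_1$, twice the first coefficient plus the second is $2(k+3j+3)$. So the four lines have projective coordinates
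$$\frac{s+3j}{(k+3j)(k+3j+3)},\qquad 0\leq j\leq3.$$
One of their cross-ratios is
$$\kappa=\frac{Q_{01}Q_{23}}{4Q_{02}Q_{13}},\qquad Q_{ij}=(s+3i)(s+3j)-r(r-3).$$
It has a pole along the smooth conic $Q_{02}=0$, so it is not constant along any direction.

(iii) By \eqref{two}, we have $2bab=b^2a+ab^2+a^2c-2aca+ca^2$ in the limit. Rule $(*)$ gives $Y_aY_b=Y_bY_a$ and $Y_aY_c=Y_b^2$. In the same way, $Y_dY_b=Y_c^2$. So $Y_b$ and $Y_c$ commute, and $\omega\mapsto Y_b^{\omega_1}Y_c^{\omega_2}$ has the required values on $a,b,c,d$.

The space $(\mg_3)_{(3,0)}$ is spanned by $[a,[a,d]]$ and $[[a,b],c]$, since both are nonzero and only the first is divergence free. Thus $by-yb=t_1^3h_1$ is a nonzero combination of words in $a,b,c,d$. By the PBW theorem, $yb$ is not such a combination. Rule $(*)$ gives $Y_bY_y=Y_b^3$, that is, $Y_y=Y_b^2$. Likewise $[c,y']=t_2^3(3h_1+h_2)\neq0$ gives $Y_{y'}=Y_c^2$.

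\medskip\noindent{\bf Case 3: $n=1$.}

(i) Put $e_j=t_1^{j+1}\p_1$, so that $[e_i,e_j]=(j-i)e_{i+j}$. The algebra $\ml_\pi=L_2$ is generated by $e_2,e_3,e_4$. The bundles $Z_2$ and $Z_3$ have rank one, and give natural sections $z_2,z_3$ with limits $e_2,e_3$. We have $U(L_2)_7=e_3U(L_2)_4\oplus U(L_2)_4e_3$, and
\begin{equation}\label{seven}
2e_2e_3e_2=e_3(e_2^2-3e_4)+(e_2^2+3e_4)e_3 .
\end{equation}
Decomposing $z_2z_3z_2$ accordingly, we get natural sections $z_4$ and $z_4'$ of $Z_4$, with limits $e_2^2+3e_4$ and $e_2^2-3e_4$. We take $z_2,z_3,z_4$ as generators.

(ii) There are eight words of weight $8$, and $Z_8$ has rank $7$. So there is a relation $\sum_wr_ww=0$, unique up to scale. Its limit is
\begin{equation}\label{eight}
[z_2,[z_2,z_4]]+12[z_3,[z_3,z_2]]=0 .
\end{equation}
The map $\sigma$ respects this relation term by term. Hence its terms with right factor $z_4$ have the form $z_4''z_4$ for a natural section $z_4''$ with limit $e_2^2$. The cross-ratio $\kappa$ of $z_2^2,z_4,z_4',z_4''$, normalized to vanish when $z_4''$ is proportional to $z_2^2$, has limit zero. To see that it is not constant, we show that the coefficient of $z_4z_4$ is not identically zero. This is a statement about uniserial modules of length three, compare \cite{Co}, and we prove it directly.

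Suppose that the coefficient vanishes, and let $\lambda$ be real and large. Let $M$ be the quotient of the Verma module $U(L_1)v$ of weight $\lambda$ by the submodule generated by the singular vectors of weights $\lambda+j$, $j=2,3,5,6,7$. By projectivity, the singular vectors of weight $\lambda+8$ in this submodule are spanned by the other seven words, which are now dependent. So $M$ has a nonzero singular vector of weight $\lambda+8$. Below this weight, its only singular vectors are spanned by $v$ and one vector $w$ of weight $\lambda+4$.

Over $\fsl_2$, the module $M$ is a direct sum of simple Verma modules. Thus $M/e_1M$ is nonzero in the weights $\lambda+4$ and $\lambda+8$. We have $e_je_1u\equiv(1-j)e_{j+1}u$ modulo $e_1M$. So the first of these weight spaces is spanned by $e_4v$, and the second by $e_8v$ and $e_4w$. After rescaling $w$, we can write
$$e_jv=a_je_1^jv+b_je_1^{j-4}w\qquad(2\leq j\leq6),$$
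where $b_4=1$ and the last term is absent for $j<4$. Computing in the quotient $L(\lambda)$ gives $a_j=(j+1)\lambda/\prod_{i=0}^{j-1}(2\lambda+i)=O(\lambda^{-1})$. Applying $e_{-1}$ gives $b_5=3/(\lambda+4)$ and $b_6=7b_5/(4\lambda+18)$. The relations $[e_3,e_5]=2e_8$ and $[e_2,e_6]=4e_8$ now read
$$(2+O(\lambda^{-1}))e_8v\equiv-2b_5e_4w,\qquad(4+O(\lambda^{-1}))e_8v\equiv2b_6e_4w.$$
For large $\lambda$ these force $e_8v\equiv e_4w\equiv0$, which is a contradiction.

(iii) The limit of $z_4'$ is that of $2z_2^2-z_4$, so naturality of $z_4'$ gives $Y_{z_4}=Y_{z_2}^2$. Rule $(*)$ and \eqref{seven} show that $Y_{z_2}$ and $Y_{z_3}$ commute. Rule $(*)$ and \eqref{eight} give $Y_{z_2}^3=Y_{z_3}^2$. So $1\mapsto Y_{z_3}Y_{z_2}^{-1}$ defines the required homomorphism.
\end{proof}

\subsection{The classification of equivalences}

\begin{proposition}\label{inner}
The source and the target of $\sigma$ have the same set of objects, and $\sigma$ is inner.
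\end{proposition}

\begin{proof}
By Lemma \ref{vertices} and Proposition \ref{infinity}, we have $n=n'$ and $[\gamma]=[\gamma']$. Normalize $\sigma$ as in Proposition \ref{infinity}. We first find a set $I$ as in Lemma \ref{extend} such that $\sigma$ is the identity on $\cA(\lambda,\mu)$ for all $\lambda,\mu\in I$.

For $n=1$, take all weights with sufficiently large real part. By Theorem \ref{FF} and Nakayama's lemma, the morphisms between them are generated over $R$ by those of degree at most $4$, and these are fixed by $\sigma$.

For $n\geq2$, let $I$ be the set of high $\lambda$ such that, for every $k\geq0$, the map $\sigma$ fixes the weight $\mu=\lambda+k\pi$, the ring $\cA(\mu,\mu)$ and the element $g\in\cA(\mu,\mu+\pi)$. Eventually $\lambda\in I$. Let $\lambda,\mu\in I$ and $z\in\cA(\lambda,\mu)$. Write $z=uv$, where $u\in R\otimes U(W_n)$ and $v$ is the singular generator of $\mathcal P(\lambda)$. Choose $r$ with $(\mathrm{ad}\,g)^{r+1}u=0$. Then $g^{k+r}z$ lies in the submodule generated by $g^kv$, for every $k$. By projectivity,
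$$g^{k+r}z=z'g^k\quad\text{for some }z'\in\cA(\lambda+k\pi,\mu+(k+r)\pi).$$
The weight of $z'$ does not depend on $k$, so $\sigma(z')=z'$ for large $k$. Hence $g^{k+r}\sigma(z)=g^{k+r}z$. Since $g$ is injective on $\mathcal P(\lambda)$, we get $\sigma(z)=z$.

Now let $\lambda$ be any object. The maps $\sigma:\cA(\lambda,\mu)\to\cA(\sigma(\lambda),\mu)$, $\mu\in I$, satisfy the hypothesis of Lemma \ref{extend}. So they come from a homomorphism $\theta_\lambda:\mathcal P(\lambda)\to\mathcal P(\sigma(\lambda))$. The same construction for $\sigma^{-1}$ gives an inverse of $\theta_\lambda$, and therefore $\sigma(\lambda)=\lambda$. For $z:\mathcal P(\lambda')\to\mathcal P(\lambda)$, the uniqueness in Lemma \ref{extend} gives $\theta_\lambda\circ z=\sigma(z)\circ\theta_{\lambda'}$. Thus $\sigma$ is inner.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $n,n'\geq1$. Consider a Whittaker category $\Omega_\ba^{[\gamma]}$ of $W_n$ and a cuspidal category $\cC_\alpha^{[\gamma']}$ of $W_{n'}$, with arbitrary parameters.
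\begin{enumerate}[\rm(a)]
\item The two categories are equivalent if and only if $n=n'$, $[\gamma]=[\gamma']$, condition \eqref{adm} holds, and either $\ba\neq\zero$ or $\gamma\notin\Z^n$.
\item In that case any two equivalences are isomorphic. In particular, every equivalence $\Omega_\one^{[\gamma]}\to\cC_\alpha^{[\gamma]}$ is isomorphic to $G_\alpha$.
\item The ring of natural endomorphisms of such an equivalence is $\C[[\ep]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (a) are sufficient by Theorem \ref{LZ} and Lemma \ref{quot}. Conversely, suppose that an equivalence exists. Then $\cC_\alpha^{[\gamma']}$ is nonzero. By Theorem \ref{LZ}, the pair $(\alpha,\gamma')$ satisfies \eqref{adm}, and $\Omega_\ba^{[\gamma]}$ is equivalent to $\Omega_\one^{[\gamma']}$. By Proposition \ref{inner}, we have $n=n'$ and the basic algebra of $\Omega_\ba^{[\gamma]}$ has object set $[\gamma']\setminus\{0\}$. This proves (a).

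Two equivalences differ by an autoequivalence of $\Omega_\ba^{[\gamma]}$, which is isomorphic to the identity by Proposition \ref{inner}. This proves (b).

For (c), an endomorphism of the identity functor is a family $c_\lambda\in\cA(\lambda,\lambda)$ commuting with all morphisms. For high $\lambda$, the element $c_\lambda$ lies in $R$ and is constant along edges. So it eventually equals a fixed $c\in R$. By the uniqueness in Lemma \ref{extend}, $c_\lambda=c$ for all $\lambda$.
\end{proof}

\begin{corollary}
For fixed $\ba$, the categories $\Omega_\ba^{[\gamma]}$ are indecomposable and pairwise inequivalent. So are the nonzero categories $\cC_\alpha^{[\gamma]}$ for fixed $\alpha$. Every autoequivalence of $\Omega_\ba$, of $\cC_\alpha$, or of the category of finite dimensional $H_n$-modules is isomorphic to the identity. No $\Omega_\ba$ is equivalent to any $\cC_\alpha$.
\end{corollary}

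\begin{proof}
The proof of Theorem \ref{main}(c) shows that every $\Omega_\ba^{[\gamma]}$ has local centre, so it is indecomposable. Each module in $\cC_\alpha$ has the form $G_\alpha(N)$ by Theorem \ref{LZ}(a), so $\cC_\alpha=\bigoplus_{[\gamma]}\cC_\alpha^{[\gamma]}$. An equivalence matches indecomposable summands, and Proposition \ref{inner} applies to each matched pair. For the last assertion, note that $\gamma=\alpha_1\one$ violates \eqref{adm}, so $\Omega_\ba^{[\gamma]}$ has no counterpart in $\cC_\alpha$.
\end{proof}

\begin{remark}
Linearity over $\C$ cannot be dropped. The algebra $W_n$ is defined over $\mathbb Q$, so a field automorphism $\varphi$ of $\C$ gives an additive equivalence between $\Omega_\one^{[\gamma]}$ and $\Omega_\one^{[\varphi(\gamma)]}$.
\end{remark}

\end{document}
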